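\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\Fqb}{\overline{\mathbb{F}}_{q}}
\newcommand{\kinf}{k_{\infty}}
\newcommand{\cinf}{\mathbb{C}_{\infty}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ks}{k^{\mathrm{sep}}}
\newcommand{\pit}{\widetilde{\pi}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
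\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\dub}{\underline{d}}
\newcommand{\nub}{\underline{n}}
\newcommand{\Nub}{\underline{N}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Nm}{N}

\title{Algebraic independence of the positive characteristic multiple Dedekind zeta values over the field of periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a finite separable extension of the rational function field $k$ over a finite field of characteristic $p$.
Replacing the monic polynomials in Thakur's multizeta values by norms of ideals of $L$, one obtains the multiple Dedekind zeta values of $L$.
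We show that they lie in the field of periods of $t$-motives if the Galois closure of $L/k$ is a $p$-extension.
For every other $L$ we determine all their algebraic relations over this field:
they follow from the harmonic product and from the fact that the values of depth one are periods.
In particular each value of depth at least two is then transcendental over the field of periods,
so the function field analogue of a problem of Zhao has a negative answer.
The proof uses a transcendence criterion for series which need not satisfy any Frobenius difference equation.
\end{abstract}

\section{Introduction}
Fix a power $q$ of a prime $p$, and put $A := \Fq[\theta]$, $k := \Fq(\theta)$ and $\kinf := \Fq(\!(\theta^{-1})\!)$.
We work inside the completion $\cinf$ of an algebraic closure of $\kinf$, with $|\theta| = q$, and write $\kb \subset \cinf$ for the algebraic closure of $k$.
Let $L/k$ be a finite separable extension and $\cO_{L}$ the integral closure of $A$ in $L$.
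For a nonzero ideal $\fa$ of $\cO_{L}$, let $\Nm\fa \in A$ be the monic generator of its norm and $\deg \fa := \deg \Nm\fa$.
The \emph{multiple Dedekind zeta values} of $L$ are
$$\zeta_{L}(n_{1}, \dots, n_{r}) := \sum_{\deg \fa_{1} > \cdots > \deg \fa_{r} \geq 0} \frac{1}{(\Nm\fa_{1})^{n_{1}} \cdots (\Nm\fa_{r})^{n_{r}}} \in \kinf
\qquad (n_{1}, \dots, n_{r} \geq 1).$$
We call $r$ the depth.
In depth one these are values of the Goss zeta function of $\cO_{L}$ (\cite{Goss}), and for $L = k$ they are Thakur's multizeta values (\cite{Thak}).

For $L = k$ the algebraic relations are now understood.
Chang and Yu (\cite{ChYu}) found them in depth one.
Mishiba (\cite{Mis1}) proved that the Carlitz period $\pit$, $\zeta_{k}(n)$ and $\zeta_{k}(n,n)$ are algebraically independent if $q-1 \nmid 2n$, and treated higher depths in \cite{Mis2}.
Chang (\cite{Chan}) reduced the general question to linear relations in each weight.
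These were determined by Ngo Dac (\cite{NgoD}), Chang, Chen and Mishiba (\cite{CCM}), and Im, Kim, Le, Ngo Dac and Pham (\cite{IKLNP}),
and Lai (\cite{Lai}) deduced that Thakur's values generate a polynomial algebra.
All of this depends on the interpretation of the values as periods of $t$-motives (\cite{AT90}, \cite{AT09}),
to which the theorems of Anderson, Brownawell and Papanikolas (\cite{ABP}) and of Papanikolas (\cite{Papa}) apply.

For number fields, Zhao (\cite[Problem 6.2]{Zhao}) asked whether the corresponding sums over ideals are determinants of multiple polylogarithms, as Zagier predicted in depth one.
(Horozov's values of the same name (\cite{Horo}) are sums over cones and are different objects.)
In positive characteristic, formulas of Zagier's type hold in depth one (\cite{Tael}, \cite{ANT}),
so one may expect a period interpretation for every $L$ and every depth.
We shall see that there usually is none, and that the algebraic relations can be determined nevertheless.

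Let $\E$ be the ring of entire power series in a variable $t$ whose coefficients lie in a finite extension of $\kinf$.
For $f = \sum a_{i} t^{i} \in \E$ and $d \in \Z$, put $f^{(d)} := \sum a_{i}^{q^{d}} t^{i}$ and $\|f\| := \max |a_{i}|$.
Let $\cR$ be the union of the finitely generated $\kb[t]$-submodules of $\E$ which are stable under $f \mapsto f^{(-1)}$.
It is a ring, consisting of the entries of the solutions $\psi \in \E^{r}$ of the equations $\psi^{(-1)} = \Phi \psi$ with $\Phi$ a square matrix over $\kb[t]$.
We call the values $f(\theta)$ ($f \in \cR$) \emph{periods}, and denote by $\cP$ the field they generate.
Thus $\cP$ contains $\kb$, $\pit$, Thakur's multizeta values, and the periods of all rigid analytically trivial Anderson $t$-motives over $\kb$ in the sense of \cite{Papa}.

Next we describe the obvious relations.
Put $S_{d}(n) := \sum_{\deg \fa = d} (\Nm\fa)^{-n}$, so that $S_{d}(pn) = S_{d}(n)^{p}$.
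Take variables $y_{n,d}$ for $n \geq 1$ prime to $p$ and $d \geq 0$, and extend the notation to all $n \geq 1$ by $y_{pn,d} := y_{n,d}^{p}$.
For nonconstant monomials $w_{1}, \dots, w_{r}$ in letters $y_{n}$, put
$$\langle w_{1}, \dots, w_{r} \rangle := \sum_{d_{1} > \cdots > d_{r} \geq 0} w_{1}(y_{\bullet, d_{1}}) \cdots w_{r}(y_{\bullet, d_{r}}).$$
Together with $1$, these series span the $\Fp$-algebra $\cQ$ of quasi-symmetric functions, whose multiplication is the harmonic product (\cite{Hoff}).
The substitution $y_{n,d} = S_{d}(n)$ is a ring homomorphism $\ev \colon \cQ \to \kinf$ sending $\langle y_{n_{1}}, \dots, y_{n_{r}} \rangle$ to $\zeta_{L}(n_{1}, \dots, n_{r})$.
We have $\zeta_{L}(n) \in \cP$ for all $n$ (see Section \ref{L-series}).
Our main result is the following.

\begin{theo}\label{main}
Let $G$ be the Galois group of the Galois closure of $L/k$.

$(1)$ If $G$ is a $p$-group, then $\ev(\cQ) \subset \cP$.

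$(2)$ If $G$ is not a $p$-group, then the kernel of $\ev \colon \cP \otimes_{\Fp} \cQ \to \cinf$ is the ideal generated by the elements
$\langle y_{n} \rangle - \zeta_{L}(n)$ with $p \nmid n$.
\end{theo}

\begin{rema}
Separability is no restriction, since an inseparable extension has the same sums $S_{d}(n)$ as its maximal separable subextension.
\end{rema}

\begin{coro}\label{indep}
Assume that $G$ is not a $p$-group.

$(1)$ Every $\zeta_{L}(n_{1}, \dots, n_{r})$ with $r \geq 2$ is transcendental over $\cP$.

$(2)$ The values $\zeta_{L}(n,n), \zeta_{L}(n,n,n), \dots$, for all $n$ prime to $p$, are algebraically independent over $\cP$.

$(3)$ The values $\zeta_{L}(m,n)$, for all $m, n \geq 1$ not both divisible by $p$, are algebraically independent over $\cP$.
\end{coro}

\begin{proof}
By Theorem \ref{main}, a relation over $\cP$ remains true if the $S_{d}(n)$ with $p \nmid n$ are replaced by any elements $y_{n,d} \in \cinf$ which vanish for large $d$ and satisfy $\sum_{d} y_{n,d} = \zeta_{L}(n)$.
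Such families supported on $d < r$ form an affine space.
On it $\langle y_{n_{1}}, \dots, y_{n_{r}} \rangle = y_{n_{1},r-1} \cdots y_{n_{r},0}$ is nonconstant for $r \geq 2$, which gives (1).
The elementary symmetric functions of degrees $2, \dots, r$ of $r$ numbers with a given sum can be prescribed at will, which gives (2).

For (3), put $B_{m,n} := \langle y_{m}, y_{n} \rangle$ and consider families with $\sum_{d} y_{n,d} = 0$ for all $n$.
Appending one position which carries the numbers $\zeta_{L}(n)$ does not change $B_{m,n}$, so a relation among finitely many $\zeta_{L}(m,n)$ holds for these families too.
On them $B_{m,n}$ is additive under concatenation.
Hence the Zariski closure of the set of values is a proper subgroup of a vector group, and a nonzero additive polynomial vanishes on it.
Since $B_{m,n}^{p} = B_{pm,pn}$, we get a nontrivial linear relation among the $B_{m,n}$ with $m, n \geq 1$.
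But on the family $(y, z, -y-z)$ we have $B_{m,n} = -y_{m} y_{n} - y_{m} z_{n} - z_{m} z_{n}$, and the monomials $y_{m} z_{n}$ are distinct.
\end{proof}

Part (1) excludes any formula of the kind asked for by Zhao, in terms of Carlitz multiple polylogarithms or of any other periods.
Over $\kb$ we obtain:

\begin{coro}\label{over-kb}
If $G$ is not a $p$-group, then the kernel of $\ev \colon \kb \otimes_{\Fp} \cQ \to \cinf$ is generated by the algebraic relations among the values of depth one.
\end{coro}

\begin{proof}
Deconcatenation makes $\cQ$ a connected graded Hopf algebra in which the $\langle y_{n} \rangle$ are primitive.
So $\cQ$ is a free module over the subalgebra they generate (\cite[Theorem 4.4]{MiMo}).
Expand an element of the kernel in a basis of this module.
By Theorem \ref{main}, each coordinate vanishes at $\langle y_{n} \rangle = \zeta_{L}(n)$.
\end{proof}

The case $L = \F_{q^{2}}(\theta)$ with $p$ odd already shows why the known methods do not apply.
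Here $S_{d}(n) = \sum_{i+j=d} (-1)^{j} s_{i}(n) s_{j}(n)$, where the $s_{i}(n)$ are the sums attached to $k$.
Thus $\zeta_{L}(m,n)$ is a sum over the region $i + j > i' + j'$,
whereas the usual Frobenius difference equations produce sums over regions such as $i > j > i' > j'$.
We therefore prove a criterion which allows arbitrary regions.
We say that $\dub = (d_{1}, \dots, d_{r})$ is \emph{$\Gamma$-spaced} if $d_{1} \geq 0$ and $d_{j+1} - d_{j} \geq \Gamma$ for all $j$.
We write $\dub + N := (d_{1} + N, \dots, d_{r} + N)$, and $T_{j}$ for the operator on functions of $\dub$ which replaces $d_{j}$ by $d_{j} + 1$.

\begin{theo}\label{criterion}
Let $f_{1}, \dots, f_{m} \in \cR$ satisfy $\|f_{i}\| < 1$, and assume that the $f_{i}^{(d)}$ $(1 \leq i \leq m,\ d \geq 0)$ are linearly independent over $\Fqb(t)$.
Let $H$ be a possibly infinite linear combination of monomials of degree at most $r$ in variables $X_{i,d}$, with all coefficients in a finite subset of $\cP$.
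For $d_{1} < \cdots < d_{r}$, let $c(\dub) \in \cP^{m^{r}}$ be the vector of the coefficients of the monomials $X_{i_{1},d_{1}} \cdots X_{i_{r},d_{r}}$.
If $H$ vanishes at $X_{i,d} = f_{i}^{(d)}(\theta)$, then there are a nonzero $Q \in k[x]$ and an integer $\Gamma > \deg Q$ such that, for each $\Gamma$-spaced $\dub$,
$$\bigl( Q(T_{1}) \cdots Q(T_{r})\, c \bigr)(\dub + N) = 0 \quad \text{for all large } N.$$
\end{theo}

Sections \ref{Cartier} and \ref{L-series} collect what we need about periods and $L$-series.
Theorem \ref{criterion} is proved in Section \ref{proof-criterion} and Theorem \ref{main} in Section \ref{proof}.
The argument runs as follows.
Under the Cartier operators, the functions which give periods stay in a space of finite dimension.
A combination of Cartier operators killing this space retains only those terms of $H$ which have an index $d$ in a prescribed interval.
Using $r$ intervals, we isolate the coefficients $c(\dub)$ and obtain Theorem \ref{criterion}.
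Next we express $\sum_{d} S_{d}(n) x^{d}$ by determinants of polylogarithms, so that a relation among the values of $L$ becomes a series $H$.
If $G$ is not a $p$-group, each term of this expression has at least two factors.
The individual indices can then be moved far apart while the degrees of the ideals stay close together.
Theorem \ref{criterion} shows in this way that the leading part of the relation lies in the ideal generated by the $\langle y_{n} \rangle$, and we conclude by induction.

\section{Review of periods and Cartier operators}\label{Cartier}
Put $\Omega := (-\theta)^{-q/(q-1)} \prod_{i \geq 1} (1 - t/\theta^{q^{i}})$ and $\ell_{d} := \prod_{i=1}^{d} (\theta - \theta^{q^{i}})$.
The function $\Omega$ is transcendental over $\kb(t)$, and $\Omega^{(-1)} = (t-\theta)\Omega$, $\Omega(\theta) = 1/\pit$, $\|\Omega\| < 1$ (see \cite{ABP}).
Hence $\Omega \in \cR$, and for $\alpha \in \kb$ and $n \geq 1$ we have
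\begin{equation}\label{omega}
\pit^{n} (\alpha \Omega^{n})^{(d)}(\theta) = \begin{cases} \alpha^{q^{d}} / \ell_{d}^{n} & (d \geq 0), \\ 0 & (d < 0). \end{cases}
\end{equation}
If $f \in \E$ and $\|f\| < 1$, then $f^{(d)} \to 0$ uniformly on every disc, because $|a|^{q^{d}} \leq \|f\|^{q^{d}-1} |a|$ for each coefficient $a$ of $f$.
This gives the convergence of the series in Theorem \ref{criterion} and of those below.
The next lemma is the construction of \cite{AT09}.

\begin{lemm}\label{iterated}
If $f_{1}, \dots, f_{r} \in \cR$ have norm less than $1$, then $I_{r} := \sum_{d_{1} > \cdots > d_{r} \geq 0} f_{1}^{(d_{1})} \cdots f_{r}^{(d_{r})}$ lies in $\cR$.
\end{lemm}

\begin{proof}
Use induction and $I_{r}^{(-1)} = I_{r} + I_{r-1} f_{r}^{(-1)}$, where $I_{0} := 1$.
\end{proof}

Put $u := 1/\theta$ and $\kappa := \Fq(t)$.
Let $E = \F_{q'}(\!(\varpi)\!)$ be a finite separable extension of $\kinf$, and $\cF := \F_{q'}(t)(\!(\varpi)\!)$.
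This complete field contains the elements of $\E$ with coefficients in $E$.
The norm $\|\cdot\|$ and the positive twists extend to $\cF$, and the norm is trivial on $\F_{q'}(t)$.
Since $u$ is not a $p$-th power in $E$, the elements $1, u, \dots, u^{q-1}$ form a basis of $E$ over $E^{q}$, and hence of $\cF$ over $\cF^{(1)} = \F_{q'}(t)(\!(\varpi^{q})\!)$.
The \emph{Cartier operators} $\Lambda_{N,j} \colon \cF \to \cF$ of level $N$ are the $\kappa$-linear maps defined by
\begin{equation}\label{expand}
f = \sum_{0 \leq j < q^{N}} u^{j} (\Lambda_{N,j} f)^{(N)}.
\end{equation}
There is a constant $C \geq 1$, depending only on $E$, such that
\begin{equation}\label{rules}
\Lambda_{N,j}(f h^{(N)}) = \Lambda_{N,j}(f) h, \quad
\Lambda_{N',j'} \Lambda_{N,j} = \Lambda_{N+N', j+q^{N}j'}, \quad
\|\Lambda_{N,j} f\| \leq C \|f\|^{q^{-N}}.
\end{equation}
The inequality holds for $N = 1$ with some constant $C_{0} \geq 1$, by the equivalence of norms on a finite-dimensional $\cF^{(1)}$-space, and then in general with $C = C_{0}^{2}$.

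We call a $\kappa$-subspace of $\cF$ \emph{stable} if it has finite dimension and is preserved by the Cartier operators.
An element of a stable subspace is called \emph{regular}.
These notions go back to Christol (\cite{Chri}) and to Allouche and Shallit (\cite{AlSh}).

\begin{lemm}\label{product}
Let $V$ and $W$ be stable with $1 \in W$, and fix $r \geq 0$.
For $s \geq r$, the space $V_{s} := \sum_{j=0}^{s} u^{j} V W^{r}$ is stable.
Moreover $\Lambda_{N,j}(h w_{1}^{(d_{1})} \cdots w_{r}^{(d_{r})}) \in V_{r}$ whenever $h \in V$, $w_{i} \in W$ and $0 \leq d_{i} \leq N$.
\end{lemm}

\begin{proof}
Expand each factor of $u^{j} h w_{1} \cdots w_{r}$ other than $u^{j}$ by \eqref{expand} at level one.
The exponents of $u$ are at most $s + (r+1)(q-1) < (s+1)q$, so $V_{s}$ is stable.
For the second claim, note that $\Lambda_{N,j}(w_{i}^{(d_{i})}) \in W$, and that at level $N$ the exponents of $u$ are less than $(r+1) q^{N}$.
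\end{proof}

The following lemma adapts Becker's theorem on Mahler equations (\cite{Beck}).
The idea of treating periods by Mahler's method is due to Denis (\cite{Deni}).

\begin{lemm}\label{regular}
Let $f \in \cR$.
If $e$ and then $E$ are large enough, then $f^{(e)}$ is regular, and $f = \sum_{0 \leq j < q^{e}} \theta^{j/q^{e}} h_{j}$ with regular $h_{j} \in \E$.
\end{lemm}

\begin{proof}
Let $f$ be an entry of a solution of $\psi^{(-1)} = \Phi \psi$.
For large $e_{0}$, the coefficients of $\chi := \psi^{(e_{0})}$ and $B := \Phi^{(e_{0}+1)}$ lie in some $E$, and $\chi = B \chi^{(1)}$.
We show that $\alpha_{0} \chi_{i}$ is regular for each $\alpha_{0} \in E \cap \kb$.
This suffices, because $f$ is a $\kb[t]$-linear combination of the $\chi_{i}$ and $\kb = \bigcup_{e} \ks(\theta^{1/q^{e}})$.

Let $k' \subset E$ be generated over $k$ by $\alpha_{0}$ and the coefficients of $B$.
Then $k' = \bigoplus_{j<q} u^{j} k'^{q}$, so $k'$ is preserved by the Cartier operators.
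At each place $v$ of $k'$ we have $\ord_{v}(\Lambda_{1,j} \alpha) \geq \ord_{v}(\alpha)/q - c_{v}$ with an integer $c_{v} \geq 0$,
and we can take $c_{v} = 0$ if $u$ is integral and $k'/k$ is unramified at $v$.
Let $b_{v} \geq 0$ be the largest order of a pole at $v$ of $\alpha_{0}$ or of a coefficient of $B$.
The $\Fq$-space
$$U := \{ \alpha \in k' \mid \ord_{v} \alpha \geq -b_{v} - 2c_{v} \text{ for all } v \}$$
has finite dimension and contains $\alpha_{0}$.
Since $q \geq 2$, we have $\Lambda_{1,j}(bU) \subset U$ for every coefficient $b$ of $B$.
By \eqref{rules}, the $\kappa$-span of the $\alpha \chi_{i}$ with $\alpha \in U$ is stable.
\end{proof}

\section{Review of $L$-series}\label{L-series}
By a \emph{lattice} we mean a free $A$-module $M$ of finite rank with an additive map $\vp$ such that $\vp(am) = a^{p} \vp(m)$ and $\vp(M)$ spans $M_{k} := M \otimes_{A} k$.
We put $\tau := \vp^{\log_{p} q}$.
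Let $V(M)$ be the $\Fp$-space of the $k$-linear maps $v \colon M_{k} \to \ks$ with $v(\vp m) = v(m)^{p}$.
The functor $M_{k} \mapsto V(M)$ is an exact anti-equivalence onto the finite-dimensional continuous $\Fp$-representations of $\Gal(\ks/k)$,
and an $\Fp$-basis of $V(M)$ is a $\ks$-basis of the space of all $k$-linear maps $M_{k} \to \ks$ (\cite[Proposition 4.1.1]{Katz}).

For a monic prime $P \in A$, let $R_{P}(M; X) := \det_{A/P}(1 - X \tau^{\deg P} \mid M/PM)$.
Its coefficients lie in $\Fp$, since $\vp$ commutes with $\tau$ and is bijective on the part of $M/PM$ where $\tau$ is.
We put
$$Z(M, n; x) := \prod_{P} R_{P}(M; x^{\deg P} P^{-n})^{-1} \in k[\![x]\!].$$
This series is multiplicative in short exact sequences of lattices, and $Z(M,n;x)^{p} = Z(M, pn; x^{p})$.
For series in $x$ over $\cinf$ we write $a \equiv b$ if the supremum of the absolute values of the coefficients of $a - b$ is less than $1$.
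Thus $Z(M,n;x) \equiv 1$.

Let $K$ be the Galois closure of $L/k$, so that $G = \Gal(K/k)$, and let $g := [L:k]$.
The ring $\cO_{L}$ with the $p$-th power map is a lattice, and $V(\cO_{L})$ is the permutation representation of $G$ on the $k$-embeddings of $L$.
By the normal basis theorem, $R_{P}(\cO_{L}; X) = \prod_{\mathfrak{p} \mid P} (1 - X^{\deg \mathfrak{p} / \deg P})$.
Hence $Z(\cO_{L}, n; x) = \sum_{d} S_{d}(n) x^{d}$.

\begin{lemm}\label{factor}
There are lattices $M_{0}, M_{1}, \dots$, almost all zero, and polynomials $E_{n} \in k[x]$ with $E_{n} \equiv 1$, such that
$$Z(\cO_{L}, n; x) = E_{n}(x) \prod_{i} Z(M_{i}, p^{i} n; x^{p^{i}}) \qquad (n \geq 1),$$
and each $V(M_{i})$ is a semisimple $\Fp[G]$-module with all multiplicities less than $p$.
The ranks $g_{i}$ of the $M_{i}$ satisfy $\sum g_{i} p^{i} = g$.
We have $\sum g_{i} = 1$ if $G$ is a $p$-group, and $\sum g_{i} \geq 2$ otherwise.
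\end{lemm}

\begin{proof}
Intersect $\cO_{L}$ with a composition series of the $\vp$-module $L$.
Let $\rho$ be an irreducible $\Fp$-representation occurring in $V(\cO_{L})$, with multiplicity $m_{\rho}$.
We identify the $m_{\rho}$ corresponding graded pieces with lattices in one $\vp$-module over $k$, and let $M_{\rho}$ be their sum.
For such a piece $M'$, the map $\tau$ is nilpotent on the kernel of $M'/PM' \to M_{\rho}/PM_{\rho}$,
because $\tau^{j}(M' \cap PM_{\rho}) \subset M' \cap P^{q^{j}} M_{\rho} \subset PM'$ for large $j$.
So $R_{P}(M'; X)$ divides $R_{P}(M_{\rho}; X)$, and they are equal for almost all $P$.
Therefore $Z(\cO_{L},n;x) = E_{n}(x) \prod_{\rho} Z(M_{\rho},n;x)^{m_{\rho}}$ with $E_{n}$ as required.
Write $m_{\rho} = \sum_{i} m_{\rho,i} p^{i}$ in base $p$ and put $M_{i} := \bigoplus_{\rho} M_{\rho}^{\oplus m_{\rho,i}}$.

The representation $V(\cO_{L})$ is faithful and contains the trivial one.
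So it has a nontrivial composition factor, and then $\sum g_{i} \geq 2$, unless $G$ is a $p$-group.
In that case all factors are trivial and $g$ is a power of $p$.
\end{proof}

Put $\Li_{n}(\alpha; x) := \sum_{d \geq 0} \alpha^{q^{d}} x^{d} / \ell_{d}^{n}$.
The next proposition is a form of the formulas of Anderson and Thakur (\cite{AT90}), Taelman (\cite{Tael}), and Angl\`es, Ngo Dac and Tavares Ribeiro (\cite{ANT}).
We need coefficients which are polynomials in $x$, so we give a proof.

\begin{prop}\label{determinant}
Let $M$ be a lattice of rank $h \geq 1$ and $v_{1}, \dots, v_{h}$ a basis of $V(M)$.
Then $Z(M,n;x)$ is a finite sum of terms
$$c(x) \det \bigl( \Li_{n}(v_{a}(s_{b}); x) \bigr)_{1 \leq a, b \leq h},$$
where $c \in \kb[x]$, $s_{b} \in M_{k}$, and $|v(s_{b})| < 1$ for all $v \in V(M)$.
\end{prop}

\begin{proof}
Let $B(\theta)$ be the matrix of $\tau$ in an $A$-basis $m_{1}, \dots, m_{h}$ of $M$, and put $\Phi(z) := B(z)/(\theta - z)^{n} = \sum_{j \geq 0} \Phi_{j} z^{j}$.
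If $\alpha$ is a root of a prime $P$ of degree $e$, the Euler factor at $P$ is $\det(1 - x^{e} \Phi(\alpha) \Phi(\alpha^{q}) \cdots \Phi(\alpha^{q^{e-1}}))^{-1}$.
Fix $\varrho \in q^{\Q}$ with $q^{1/q} < \varrho < q$.
Let $\mathcal{H}$ be the Banach space of the series $\xi = \sum_{j \geq 1} \xi_{j} z^{-j}$ ($\xi_{j} \in \cinf^{h}$) which converge on $|z| \geq \varrho$.
Denoting by $(\cdot)_{-}$ the part with negative exponents, we put
$$\beta_{1} \xi := \bigl( (\theta - z)^{-n} \xi \bigr)_{-}, \qquad \beta_{2} \xi := \bigl( B(z) \xi(z^{q}) \bigr)_{-},$$
where $(\theta - z)^{-n}$ is expanded in powers of $z$.
The operator $\beta_{2}$ is completely continuous, and $\beta_{1} \beta_{2}$ has the matrix $(\Phi_{qj-i})_{i,j \geq 1}$.
Dwork's trace formula modulo $p$ (\cite{Dwor}, \cite{Ande}) gives
\begin{equation}\label{trace}
Z(M,n;x) = \det(1 - x \beta_{1} \beta_{2}) = \det(1 - x \beta), \qquad \beta := \beta_{2} \beta_{1},
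\end{equation}
with Fredholm determinants as in \cite{Serr}.
We recall the reason.
For a matrix polynomial $\Phi$ with indeterminate coefficients in characteristic zero, $\beta_{0} := (\Phi_{qj-i})_{i,j \geq 0}$ satisfies
$(q^{e}-1) \Tr \beta_{0}^{e} = \sum_{\alpha^{q^{e}-1} = 1} \Tr \Phi(\alpha) \cdots \Phi(\alpha^{q^{e-1}})$.
So the Euler product over the nonzero $\alpha$ equals $\det(1 - x\beta_{0}) / \det(1 - qx\beta_{0})$.
One multiplies by the factor $\det(1 - x\Phi_{0})^{-1}$ at $\alpha = 0$, reduces modulo $p$, and passes to the limit over the truncations of our $\Phi$.

Fix $l_{0} \geq 1$ with $(q-1) l_{0} > \deg B$ and $|v_{a}(m_{b})| < q^{l_{0}}$ for all $a, b$.
Write $\xi = \xi' + \xi''$, where $\xi''$ consists of the terms with $j \geq l_{0}$, and put
$$U\xi := \frac{B(z)\, \xi''(z^{q})}{(\theta - z^{q})^{n}} \in \mathcal{H}, \qquad \pr \xi := \bigl( \xi', \ \xi'' \bmod (z-\theta)^{n} \bigr).$$
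The operator $U$ is completely continuous and strictly raises the order at $z = \infty$, so $\det(1 - xU) = 1$.
The map $\pr$ has a finite-dimensional target, and has a section $\iota$ sending the standard basis into $z^{-1} k[z^{-1}]^{h}$.
If $\pr \xi = 0$, then $\beta_{1} \xi = \xi/(\theta - z)^{n}$ and so $\beta \xi = U \xi$.
Thus $\beta - U = (\beta - U) \iota \pr$, and \eqref{trace} becomes a finite determinant:
$$Z(M,n;x) = \det \bigl( 1 - x \pr (1 - xU)^{-1} (\beta - U) \iota \bigr) = \det \bigl( \pr (1 - xU)^{-1} (1 - x\beta) \iota \bigr).$$
Since $\beta$ preserves $z^{-1} k[z^{-1}]^{h}$, each column has the form $\sum_{d \geq 0} x^{d} \pr U^{d} \xi$ with $\xi \in z^{-1} k[x, z^{-1}]^{h}$.

Choose $J \geq 1$ with $q^{J} \geq n$, and put
$$Y(z) := \frac{B(z) B(z^{q}) \cdots B(z^{q^{J-1}})}{(\theta - z^{q})^{n} \cdots (\theta - z^{q^{J}})^{n}}.$$
The matrix $Y(\theta)$ is invertible.
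For $d \geq J$, the vector $U^{d} \xi$ is $Y(z)$ times a function of $z^{q^{J}}$, so it is congruent to $Y(z) Y(\theta)^{-1} (U^{d}\xi)(\theta)$ modulo $(z - \theta)^{n}$.
We replace the second component $\eta$ of $\pr$ by the pair $\bigl( \eta(\theta), \ \eta - Y(z) Y(\theta)^{-1} \eta(\theta) \bigr)$, which is a change of coordinates over $k$.
After this, all rows have entries in $k[x]$, except the $h$ rows belonging to $\eta(\theta)$.
In these rows the columns read $\sum_{d} x^{d} (U^{d} \xi'')(\theta)$.
We expand the determinant along these $h$ rows and use linearity in $\xi''$.
If $\xi''$ is $z^{-l}$ times the $b$-th basis vector, with $l \geq l_{0}$, then the invertible matrix $(v_{a}(m_{b}))_{a,b}$ maps $\sum_{d} x^{d} (U^{d} \xi'')(\theta)$ to
$\bigl( \Li_{n}(v_{a}(\theta^{-l} m_{b}); x) \bigr)_{a}$.
The proposition follows.
\end{proof}

Putting $x = 1$ and using \eqref{omega} and Lemma \ref{iterated}, we see that $\zeta_{L}(n) \in \cP$.

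\section{Proof of Theorem \ref{criterion}}\label{proof-criterion}
We first prove a statement about functions.
Fix $E$ as in Section \ref{Cartier}, and regular $f_{1}, \dots, f_{m} \in \cF$ of norm less than $1$ whose twists $f_{i}^{(d)}$ $(d \geq 0)$ are linearly independent over $\F_{q'}(t)$.
Let $W$ be the smallest stable space containing $1$ and the $f_{i}$.

Let $V$ be a stable space.
An \emph{expansion} over $V$ of degree at most $r$ is a formal sum $H = \sum h_{\bm} \bm$, where $\bm$ runs over the monomials of degree at most $r$ in the $X_{i,d}$ and $h_{\bm} \in V$.
Elements of $V$ with distinct nonzero norms are linearly independent, so the norm takes finitely many values on $V$.
In particular the substitution $X_{i,d} = f_{i}^{(d)}$ gives a convergent sum $H(f) \in \cF$.
We denote by $h(\dub) \in V^{m^{r}}$ the vector of the coefficients of the $X_{i_{1},d_{1}} \cdots X_{i_{r},d_{r}}$, and call $h$ the \emph{top coefficient} of $H$.

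Cartier operators act on expansions.
Write $\bm = \bm' \bm''$, where $\bm'$ contains the variables with $d < N$.
We define $\Lambda_{N,j} H$ by replacing $h_{\bm} \bm'$ by $\Lambda_{N,j}(h_{\bm} \bm'(f))$ and lowering the indices $d$ in $\bm''$ by $N$.
By \eqref{rules} and Lemma \ref{product}, this is an expansion over $V_{r}$ with sum $\Lambda_{N,j}(H(f))$.
Its top coefficient at $\dub$ is $\Lambda_{N,j} h(\dub + N)$.

\begin{prop}\label{window}
Let $V$ be stable and $r \geq 0$.
There are nonzero $Q_{1}, \dots, Q_{r} \in \kappa[x]$, a positive integer $\Gamma$ exceeding their degrees, and $0 < \eta < 1$ with the following property.
If $H$ is an expansion over $V$ of degree at most $r$, if $\dub$ is $\Gamma$-spaced, and if $\|H(f)\| \leq \eta^{q^{d_{r}}}$, then
$$\bigl( Q_{1}(T_{1}) \cdots Q_{r}(T_{r})\, h \bigr)(\dub) = 0.$$
Here we put $d_{0} := 0$ when $r = 0$.
\end{prop}

\begin{proof}
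For $r = 0$, take $\eta$ smaller than all nonzero norms on $V$.
Let $r \geq 1$ and $V' := V_{r}$.
By induction we have $Q_{2}, \dots, Q_{r}$, $\Gamma'$ and $\eta'$ for the space $V'$ and the degree $r-1$.

An \emph{operator of level $B$} will mean a $\kappa$-linear combination $\Theta$ of the $\Lambda_{B,j}$.
For $a = (a_{i,\delta})_{1 \leq i \leq m,\, 0 \leq \delta < B} \in V^{mB}$ put $f_{a} := \sum a_{i,\delta} f_{i}^{(\delta)}$, and let
$$\cK_{B} := \{ a \in V^{mB} \mid \Theta f_{a} = 0 \text{ for every } \Theta \text{ of level } B \text{ with } \Theta V' = 0 \}.$$
We claim that $\dim_{\kappa} \cK_{B}$ is bounded independently of $B$.
For $a \in \cK_{B}$, the linear map $\Theta \mapsto \Theta f_{a}$ takes values in $V'$, determines $f_{a}$, and depends only on the image of $\Theta$ in $\End_{\kappa}(V')$.
So the $f_{a}$ with $a \in \cK_{B}$ span a space of dimension at most $(\dim V')^{3}$.
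To bound the kernel of $a \mapsto f_{a}$, choose an $\F_{q'}(t)$-basis of $\F_{q'}(t) V$ whose elements have distinct orders in $\varpi$.
Fix $\delta_{0}$ such that these orders are distinct modulo $q^{\delta_{0}}$.
The basis is then linearly independent over $\cF^{(\delta_{0})}$.
Hence, by the independence of the twists, if $f_{a} = 0$ and $a_{i,\delta} = 0$ for all $\delta < \delta_{0}$, then $a = 0$.
So the kernel has dimension at most $\delta_{0} m \dim V$, and the claim is proved.

Fix $B > m \cdot \dim V \cdot \dim \cK_{B}$.
By counting linear conditions, we find a nonzero $Q_{1} = \sum_{\delta < B} Q_{1,\delta} x^{\delta} \in \kappa[x]$ such that
\begin{equation}\label{Q1}
\sum_{\delta < B} Q_{1,\delta}\, a_{i,\delta} = 0 \qquad (a \in \cK_{B},\ 1 \leq i \leq m).
\end{equation}
Put $\Gamma := \max(B, \Gamma')$ and $\eta := (\eta'/C)^{q^{B}}$.
Let $H$ and $\dub$ be as in the statement.
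Take $0 \leq j < q^{d_{1}}$ and an operator $\Theta$ of level $B$ with $\Theta V' = 0$.
The operator $\Theta \Lambda_{d_{1},j}$ has level $d_{1} + B$, so $H' := \Theta \Lambda_{d_{1},j} H$ is an expansion over $V'$.
A term of $H$ with no index in the interval $[d_{1}, d_{1} + B)$ contributes zero to $H'$, because $\Lambda_{d_{1},j}$ moves its coefficient into $V'$.
Thus $H'$ has degree at most $r-1$.
Its terms of degree $r-1$ come from the terms of $H$ with one index in this interval and $r-1$ indices beyond it.
So its top coefficient at $(d_{2} - d_{1} - B, \dots, d_{r} - d_{1} - B)$ has the components
$$\Theta \Bigl( \sum_{i_{1},\ \delta < B} \Lambda_{d_{1},j} \bigl( h_{i_{1} \dots i_{r}}(d_{1} + \delta, d_{2}, \dots, d_{r}) \bigr) f_{i_{1}}^{(\delta)} \Bigr).$$
We have $\|H'(f)\| \leq C \eta^{q^{d_{r} - d_{1} - B}} \leq \eta'^{\,q^{d_{r} - d_{1}}}$, so the induction hypothesis applies to $H'$ at this point.
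Fix $i_{2}, \dots, i_{r}$ and put
$$a_{i,\delta} := \bigl( Q_{2}(T_{2}) \cdots Q_{r}(T_{r})\, h_{i\, i_{2} \dots i_{r}} \bigr)(d_{1} + \delta, d_{2}, \dots, d_{r}) \in V.$$
Since $\Theta$ was arbitrary, we have shown that $(\Lambda_{d_{1},j} a_{i,\delta})_{i,\delta} \in \cK_{B}$.
By \eqref{Q1}, the element $\sum_{\delta} Q_{1,\delta} a_{i,\delta}$ is killed by $\Lambda_{d_{1},j}$ for every $j$.
It is therefore zero.
\end{proof}

We now pass from functions to their values at $t = \theta$.

\begin{proof}[Proof of Theorem \ref{criterion}]
We begin with two reductions based on Lemma \ref{regular}.
First we substitute their values for the variables $X_{i,d}$ with $d < e$, and replace $f_{i}$ by $f_{i}^{(e)}$.
This only translates $c$, and the coefficients still lie in a finite subset of $\cP$.
So we may assume that the $f_{i}$ are regular.
Next we clear denominators, so that the coefficients are periods, and write $H = \sum_{j < q^{e}} \theta^{j/q^{e}} H_{j}$ for a new large $e$,
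where the coefficients of the $H_{j}$ are values of finitely many regular entire functions.
The $\theta^{j/q^{e}}$ are linearly independent over $E$, so each $H_{j}$ vanishes at the given point.
The conclusion persists when $Q$ is replaced by a nonzero multiple and $\Gamma$ is enlarged, so it suffices to treat one $H_{j}$.

Changing notation, we now have an expansion $H$ with finitely many distinct coefficients, all regular and entire, such that the entire function $\phi := H(f)$ vanishes at $t = \theta$.
Its top coefficient $h$ satisfies $h(\dub)|_{t=\theta} = c(\dub)$.
Let $V$ be the smallest stable space containing the coefficients.
The Cartier operators preserve entire functions by \eqref{rules}, so $V_{r+1} \subset \kappa \cdot \E$.
Take $Q_{1}, \dots, Q_{r}$, $\Gamma$ and $\eta$ from Proposition \ref{window} for the space $V_{r+1}$.
Fix a $\Gamma$-spaced $\dub$ and put $\epsilon := \eta^{q^{d_{r}}}$.

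Write $\phi = (1 - ut) \phi_{1}$ with $\phi_{1}$ entire, and put $\rho_{N} := \Lambda_{N, q^{N}-1} \phi_{1}$.
We have $\Lambda_{N,j}(u \phi_{1}) = \Lambda_{N,j-1} \phi_{1}$ for $j \geq 1$, and $\Lambda_{N,0}(u \phi_{1}) = u \rho_{N}$.
Therefore the following sum telescopes:
\begin{equation}\label{telescope}
\sum_{0 \leq j < q^{N}} t^{-j} \Lambda_{N,j} \phi = t \, (t^{-q^{N}} - u) \, \rho_{N}.
\end{equation}
Let $\cW$ be the $\kappa$-span of the $\Lambda_{N,j} \phi$ for all $N$ and $j$.
We claim that, for large $N$, there is $w_{N} \in \cW$ with $\|\rho_{N} - w_{N}\| \leq \epsilon$.

By \eqref{rules}, $\cW$ and all the $\rho_{N}$ lie in one ball of $\cF$ about $0$.
Its quotient by the ball of radius $\epsilon$ is $\kappa \otimes_{\Fq} \mathcal{B}$, where $\mathcal{B}$ is the corresponding finite quotient of balls in $E$.
We take coordinates with respect to an $\Fq$-basis of $\mathcal{B}$.
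The image of $\cW$ is defined by finitely many linear forms $\lambda$ with coefficients in $\Fq[t]$, which do not depend on $N$.
The coefficients $a_{l}$ of $\phi_{1}$ satisfy $|a_{l}|^{1/l} \to 0$.
Hence, for large $N$, we have $C |a_{l}|^{q^{-N}} \leq \epsilon$ for all $l \geq q^{N}/2$,
so that the coordinates of $\rho_{N}$ and $u \rho_{N}$ are polynomials in $t$ of degree less than $q^{N}/2$.
Thus $\lambda(\rho_{N})$ and $\lambda(u \rho_{N})$ are polynomials of degree less than $q^{N}$ for large $N$.
On the other hand, \eqref{telescope} gives $\lambda(\rho_{N}) = t^{q^{N}} \lambda(u \rho_{N})$.
So $\lambda(\rho_{N}) = 0$, which proves the claim.

The element $w_{N}$ is the sum of an expansion $H_{N}$ over $V_{r}$ of degree at most $r$.
By \eqref{telescope}, the expansion
$$\sum_{j} t^{-j} \Lambda_{N,j} H - t \, (t^{-q^{N}} - u) H_{N}$$
over $V_{r+1}$ has a sum of norm at most $\epsilon$.
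Put $h^{*} := (Q_{1}(T_{1}) \cdots Q_{r}(T_{r}) h)(\dub + N)$.
Proposition \ref{window} yields
$$\sum_{j} t^{-j} \Lambda_{N,j} h^{*} = (t^{-q^{N}} - u) \, b$$
for a vector $b$ with entries in $V_{r}$.
We twist this equality $N$ times and put $t = \theta$.
By \eqref{expand} the left side becomes $h^{*}(\theta)$, and the right side becomes zero.
The theorem follows with $Q := (Q_{1} \cdots Q_{r})|_{t = \theta}$, after enlarging $\Gamma$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
We need two elementary lemmas.
A function on $\Z^{s}$ is said to be of \emph{order type} if its value at $(D_{1}, \dots, D_{s})$ depends only on the signs ($+$, $0$ or $-$) of the differences $D_{l} - D_{l'}$.
We put $\Delta := (T_{1} - 1) \cdots (T_{s} - 1)$.

\begin{lemm}\label{order}
Let $\phi \colon \Z^{s} \to \cinf$ be of order type and $a \geq 1$.
Let $b_{1}, \dots, b_{s} \in \cinf[x^{\pm 1}]$ have integral coefficients and vanish at $x = 1$, and assume that their reductions are nonzero and lie in $\Fqb[x^{\pm a}]$.
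If $b_{1}(T_{1}) \cdots b_{s}(T_{s}) \phi$ vanishes on $(a\Z)^{s}$, then $\Delta \phi = 0$.
\end{lemm}

\begin{proof}
The $\Fp$-valued functions of order type form a space of finite dimension.
Write it as $O_{0} \oplus O_{1}$ with $O_{0} = \ker \Delta$.
Since $\prod b_{l}(T_{l})$ is a multiple of $\Delta$, we may assume that $\phi \in \cinf \otimes O_{1}$.
Suppose that $\phi \neq 0$, and scale it so that it has a nonzero reduction $\overline{\phi} \in \Fqb \otimes O_{1}$.
Let $R_{l}(x^{a})$ be the reduction of $b_{l}$.
As $\overline{\phi}(aD) = \overline{\phi}(D)$, we get $R_{1}(T_{1}) \cdots R_{s}(T_{s}) \overline{\phi} = 0$ on all of $\Z^{s}$.
For fixed $D_{2}, \dots, D_{s}$, the function $(T_{1} - 1) R_{2}(T_{2}) \cdots R_{s}(T_{s}) \overline{\phi}$ of $D_{1}$ has finite support and is killed by $R_{1}(T_{1})$, so it is zero.
Repeating this in each variable gives $\Delta \overline{\phi} = 0$, a contradiction.
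\end{proof}

Let $\F = \F_{q^{\nu}}$ be the constant field of $K$.
Let $\widetilde{G}$ be the group of the pairs $(\gamma, \delta) \in G \times \Z$ such that $\gamma$ acts on $\F$ as the $q^{\delta}$-th power map.

\begin{lemm}\label{tuple}
Let $V$ be a semisimple $\Fp[G]$-module of dimension $h \geq 1$ with all multiplicities less than $p$.
There are $(\gamma_{j}, \delta_{j}) \in \widetilde{G}$ $(1 \leq j \leq h)$ such that $\sum \delta_{j} = 0$ and the coefficient of $\ve_{1} \cdots \ve_{h}$ in $\det(\sum \ve_{j} \gamma_{j} \mid V)$ is nonzero.
\end{lemm}

\begin{proof}
Denote this coefficient by $[\gamma_{1}, \dots, \gamma_{h}]$; it extends multilinearly to $\Fqb[G]$.
The module $\Fqb \otimes V$ is again semisimple with multiplicities less than $p$, and $\Fqb[G]$ acts on it through a product of full matrix algebras.
On the diagonal matrices the determinant is a monomial with exponents less than $p$, so the multilinear form is nonzero.
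Hence the set $J$ of the sums $\sum \delta_{j}$, over all tuples with $[\gamma_{1}, \dots, \gamma_{h}] \neq 0$, is nonempty.
The multiplicativity of the determinant gives
$$[\gamma'_{1}, \dots, \gamma'_{h}] \, [\gamma_{1}, \dots, \gamma_{h}] = \sum_{\sigma \in \mathfrak{S}_{h}} [\gamma'_{\sigma(1)} \gamma_{1}, \dots, \gamma'_{\sigma(h)} \gamma_{h}],$$
so $J + J \subset J$.
Since also $J + \nu\Z = J$, we have $0 \in J$.
\end{proof}

Each monomial in the $y_{n,d}$ can be written uniquely as $\prod_{n \geq 1, d \geq 0} y_{n,d}^{e_{n,d}}$ with all $e_{n,d} < p$.
For $F \in \cP \otimes \cQ$, we write all monomials in this way and replace the $y_{n,d}$ by independent variables $Y_{n,d}$ $(n \geq 1)$.
We obtain a quasi-symmetric series $\Ft$, in which finitely many $n$ occur, and whose value at $Y_{n,d} = S_{d}(n)$ is $\ev(F)$.
We call its degree the \emph{length} of $F$.
If $F$ has length $s$ and $\nub = (n_{1}, \dots, n_{s})$, we put
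$$\phi_{\nub}(D_{1}, \dots, D_{s}) := \frac{\partial^{s} \Ft}{\partial Y_{n_{1},D_{1}} \cdots \partial Y_{n_{s},D_{s}}} \in \cP.$$
This extends uniquely to a function of order type on $\Z^{s}$.

\begin{theo}\label{leading}
Assume that $G$ is not a $p$-group.
If $F \in \cP \otimes \cQ$ has length $s \geq 1$ and $\ev(F) = 0$, then $\Delta \phi_{\nub} = 0$ for every $\nub$.
\end{theo}

\begin{proof}
Throughout, $n$ runs over the indices occurring in $\Ft$.
We fix $\nub$, and may assume that its entries are among them.
With the notation of Lemma \ref{factor}, put $r_{0} := \sum g_{i} \geq 2$ and $r := s r_{0}$.

\emph{Step 1. We rewrite the relation in the form required by Theorem \ref{criterion}.}
For each $i$ with $g_{i} > 0$ and each $w = p^{i} n$, fix an expression of $Z(M_{i}, w; x)$ as in Proposition \ref{determinant}.
Consider the finitely many functions $v(s_{b}) \Omega^{w}$, with $v \in V(M_{i})$ and $s_{b}$ occurring in this expression.
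Let $\cG$ be the $\F(t)$-span of their twists by all $d \in \Z$.
We have $\cG = \bigoplus_{w} \cG_{w}$ with $\cG_{w} \subset K^{\mathrm{perf}}(t) \Omega^{w}$, where $K^{\mathrm{perf}}$ is the perfect closure of $K$.
The group $G$ acts on $\cG_{w}$ through $K^{\mathrm{perf}}$, fixing $t$ and $\Omega$, and this action commutes with twisting.

Each $\cG_{w}$ is a finitely generated module over the skew Laurent polynomial ring generated by $\F(t)$ and the twist.
It is torsion free, since a nonzero element has norm less than $1$ and so its twists have distinct norms.
The ring is left and right Euclidean, so $\cG_{w}$ is free.
Let $f_{1}, \dots, f_{m}$ be the union of bases of the $\cG_{w}$.
After multiplying by elements of $\Fq[t]$ and taking negative twists, we may assume that $f_{i} \in \cR$, and by \eqref{omega} that $f_{i}^{(d)}(\theta) = 0$ for $d < 0$.
The $f_{i}^{(d)}$ $(d \in \Z)$ form an $\F(t)$-basis of $\cG$.
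They are linearly independent over $\Fqb(t)$, because $\Omega$ is transcendental over $\kb(t)$ and $K^{\mathrm{perf}}$ is linearly disjoint from $\Fqb$ over $\F$.

Regard $\cinf$ as an $\F(t)$-algebra by $t \mapsto \theta$.
An $\F(t)$-linear map $\mu$ from $\cG$ to a commutative $\cinf$-algebra is given by its coordinates $X_{i,d} = \mu(f_{i}^{(d)})$.
We always assume that they vanish for $d \ll 0$, and put
$$\mu[f] := \sum_{d \in \Z} \mu(f^{(d)}) x^{d} \qquad (f \in \cG).$$
In the chosen expression of $Z(M_{i}, w; x)$, replace each $\Li_{w}(v_{a}(s_{b}); x)$ by $\pit^{w} \mu[v_{a}(s_{b}) \Omega^{w}]$, and call the result $Z_{i,w}(\mu; x)$.
Put
$$Z_{n}(\mu; x) := E_{n}(x) \prod_{i} Z_{i, p^{i}n}(\mu; x^{p^{i}}).$$
For the map $\mu_{\infty}(f) := f(\theta)$, formula \eqref{omega} gives $Z_{i,w}(\mu_{\infty}; x) = Z(M_{i}, w; x)$ and $Z_{n}(\mu_{\infty}; x) = \sum_{D} S_{D}(n) x^{D}$.

Now let the $X_{i,d}$ be variables for $d \geq 0$ and zero for $d < 0$.
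Let $H$ be the result of substituting the coefficient of $x^{D}$ in $Z_{n}(\mu; x)$ for $Y_{n,D}$ in $\Ft$.
That coefficient is a form of degree $r_{0}$ in the $X_{i,d}$, and a given monomial occurs in it for only finitely many $D$.
So $H$ is well defined and has degree at most $r$.
For fixed $f$, the linear form $\mu(f^{(d)})$ involves only the $X_{i,d'}$ with $d' - d$ bounded, and its coefficients are periodic in $d$.
Hence the coefficients of $H$ lie in a finite-dimensional $\Fp$-subspace of $\cP$.
At $X_{i,d} = f_{i}^{(d)}(\theta)$ the value of $H$ is $\ev(F) = 0$.
Let $Q$ and $\Gamma$ be given by Theorem \ref{criterion}.

\emph{Step 2. We choose maps $\mu$ at which to evaluate $H$.}
Let $\mu^{w}$ agree with $\mu_{\infty}$ on the $f_{i}^{(d)} \in \cG_{w}$ with $d \leq d_{*}$, and vanish on the other basis elements.
As $d_{*} \to \infty$, the Laurent polynomial $Z_{i,w}(\mu^{w}; x)$ tends to $Z(M_{i}, w; x)$, uniformly in the coefficients.
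We fix $d_{*}$ so that
\begin{equation}\label{unit}
Z_{i,w}(\mu^{w}; x) \equiv 1 \quad \text{for all pairs } (i, w) \text{ under consideration}.
\end{equation}
For $(\gamma, \delta) \in \widetilde{G}$, the map $f \mapsto \mu(\gamma f^{(-\delta)})$ is again $\F(t)$-linear, and its series at $f$ is $x^{\delta} \mu[\gamma f]$.
Taking $\gamma = 1$, we see that we may also multiply all the series $\mu[f]$ by a given element of $\cinf[x^{\pm \nu}]$.

Fix $i_{0}$ with $g_{i_{0}} > 0$ and put $a := \nu p^{i_{0}}$.
Choose a nonzero multiple $R \in \cinf[x^{a}]$ of $(x-1) Q(x)$, scaled so that its largest coefficient has absolute value $1$.
Divide $\{1, \dots, r\}$ into blocks $I_{1}, \dots, I_{s}$ of size $r_{0}$, and divide each $I_{l}$ into subsets $I_{l,i}$ of size $g_{i}$.
To the elements $j \in I_{l,i}$ we attach the weight $w_{j} := p^{i} n_{l}$ and the pairs $(\gamma_{j}, \delta_{j})$ given by Lemma \ref{tuple} for $V(M_{i})$.
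For $\Nub = (N_{1}, \dots, N_{r}) \in (\nu\Z)^{r}$ we define $\mu_{j}$ by
\begin{equation}\label{test}
\mu_{j}[f] := x^{N_{j} + \delta_{j}} R(x) \, \mu^{w_{j}}[\gamma_{j} f].
\end{equation}
Put $\mu := \sum_{j} \ve_{j} \mu_{j}$, where the $\ve_{j}$ are commuting variables with $\ve_{j}^{2} = 0$.
If all $N_{j}$ are large, then $\mu$ has finitely many nonzero coordinates, all with $d \geq 0$.
We then let $\Xi(\Nub)$ be the coefficient of $\ve_{1} \cdots \ve_{r}$ in the value of $H$ at $\mu$.

Call $I \subset \{1, \dots, r\}$ \emph{admissible} if, for some $n$, it consists of $g_{i}$ elements of weight $p^{i} n$ for each $i$.
Then $\# I = r_{0}$, and $n = n(I) := g^{-1} \sum_{j \in I} w_{j}$ is determined by $I$.
Put $\lambda_{I}(\Nub) := \sum_{j \in I} (w_{j}/n(I)) N_{j}$, so that $\lambda_{I}(1, \dots, 1) = g$.
The series $Z_{i,w}(\mu; x)$ is a form of degree $g_{i}$ in series $\mu[f]$ with $f \in \cG_{w}$.
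Therefore
$$Z_{n}(\mu; x) = \sum_{I \text{ admissible},\ n(I) = n} x^{\lambda_{I}(\Nub)} \, b_{I}(x) \prod_{j \in I} \ve_{j},$$
where the Laurent polynomials $b_{I}$ do not depend on $\Nub$, and $b_{I}(1) = 0$ since $R(1) = 0$.
Substituting into $\Ft$, we obtain, when all $N_{j}$ are large,
\begin{equation}\label{partition}
\Xi(\Nub) = \sum_{\{ I'_{1}, \dots, I'_{s} \}} \bigl( b_{I'_{1}}(T_{1}) \cdots b_{I'_{s}}(T_{s}) \, \phi_{(n(I'_{1}), \dots, n(I'_{s}))} \bigr) \bigl( \lambda_{I'_{1}}(\Nub), \dots, \lambda_{I'_{s}}(\Nub) \bigr),
\end{equation}
where the sum is over the unordered partitions of $\{1, \dots, r\}$ into admissible sets.

We can compute $b_{I_{l}}$.
Put $\ve_{j} = 0$ for $j \notin I_{l}$, and let $w = p^{i} n_{l}$.
Since $\gamma(v(s_{b})) = (\gamma v)(s_{b})$, formula \eqref{test} multiplies the matrix of each determinant in $Z_{i,w}$ by one and the same matrix.
Thus
$$Z_{i,w}(\mu; x) = \det \Bigl( \sum_{j \in I_{l,i}} \ve_{j} x^{N_{j} + \delta_{j}} R(x) \gamma_{j} \Bigm| V(M_{i}) \Bigr) \, Z_{i,w}(\mu^{w}; x).$$
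By Lemma \ref{tuple}, \eqref{unit} and $E_{n} \equiv 1$, there is $c_{l} \in \Fp^{\times}$ with
\begin{equation}\label{packet}
b_{I_{l}}(x) \equiv c_{l} \prod_{i} R(x^{p^{i}})^{g_{i}}.
\end{equation}

\emph{Step 3. We choose $\Nub$ so that only one partition contributes.}
Let $\cN$ be the $\Q$-span of the linear forms $\lambda_{I_{l}} - \lambda_{I_{l'}}$.
The coefficients of a form in $\cN$ have constant sign ($+$, $0$ or $-$) on each block $I_{l}$.
Since $r_{0} \geq 2$, no form $N_{j} - N_{j'}$ with $j \neq j'$ lies in $\cN$.
If $I'$ and $I''$ are disjoint admissible sets and $\lambda_{I'} - \lambda_{I''} \in \cN$, then $I'$ is a union of blocks, and hence is a block.
Choose $\underline{e} \in \Z^{r}$ which is killed by $\cN$, but by none of the finitely many forms $N_{j} - N_{j'}$ and $\lambda_{I'} - \lambda_{I''}$ lying outside $\cN$.

Let $D \in (a\Z)^{s}$.
Each $\lambda_{I_{l}}$ has a coefficient equal to $p^{i_{0}}$, so there is $\Nub^{0} \in (\nu\Z)^{r}$ with $\lambda_{I_{l}}(\Nub^{0}) = D_{l}$ for all $l$.
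We take
$$\Nub := \Nub^{0} + \nu N' \underline{e} + \nu N'' (1, \dots, 1),$$
where first $N'$ and then $N''$ is chosen large.

Consider a partition in \eqref{partition} other than $\{I_{1}, \dots, I_{s}\}$, and say $I'_{1}$ is not a block.
For large $N'$, the number $\lambda_{I'_{1}}(\Nub)$ is far from all the other $\lambda_{I'_{l}}(\Nub)$.
Near such a point a function of order type is constant in the first variable, so the term vanishes because $b_{I'_{1}}(1) = 0$.
For the remaining partition, $\lambda_{I_{l}}(\Nub) - D_{l}$ does not depend on $l$.
Hence
$$\Xi(\Nub) = \bigl( b_{I_{1}}(T_{1}) \cdots b_{I_{s}}(T_{s}) \, \phi_{\nub} \bigr)(D).$$

On the other hand, by \eqref{test}, the generating series $\mu_{j}[f_{i}]$ of the coordinates of $\mu_{j}$ is $x^{N_{j}} Q(x)$ times a Laurent polynomial independent of $\Nub$.
For large $N'$ the $N_{j}$ are far apart.
So $\Xi(\Nub)$ is a linear combination of components of the vectors $(Q(T_{1}) \cdots Q(T_{r}) c)(\dub + \nu N'')$, where $c$ is attached to $H$ as in Theorem \ref{criterion}
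and $\dub$ runs over a finite set, independent of $N''$, of integer tuples with gaps at least $\Gamma$.
By that theorem, $\Xi(\Nub) = 0$ for large $N''$.

Thus $b_{I_{1}}(T_{1}) \cdots b_{I_{s}}(T_{s}) \phi_{\nub}$ vanishes on $(a\Z)^{s}$.
By \eqref{packet}, Lemma \ref{order} applies and gives $\Delta \phi_{\nub} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{factor}, we have $Z(\cO_{L}, n; x) = E_{n}(x) Z(M, gn; x^{g})$ with $M$ of rank one.
By Proposition \ref{determinant} and \eqref{omega}, for each $0 \leq i < g$ the sequence $d \mapsto S_{gd+i}(n)$ is a $\cP$-linear combination of sequences $f^{(d)}(\theta)$ with $f \in \cR$ and $\|f\| < 1$.
Such sequences are closed under products.
Grouping the degrees into intervals of length $g$, we see that $\ev \langle w_{1}, \dots, w_{r} \rangle$ is a $\cP$-linear combination of values of the series in Lemma \ref{iterated}.

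(2) Let $\mathfrak{J}$ be the ideal in the statement.
It lies in the kernel, and it contains $\langle y_{n} \rangle - \zeta_{L}(n)$ for all $n \geq 1$, as one sees by taking $p$-th powers.
We show by induction on the length $s$ that each $F$ in the kernel lies in $\mathfrak{J}$.
This is clear for $s = 0$, so let $s \geq 1$ and let $\Ft_{s}$ be the part of $\Ft$ of degree $s$.

Fix $d_{*} \geq 1$, and substitute $Y_{n,0} = -(Y_{n,1} + \cdots + Y_{n,d_{*}})$ and $Y_{n,d} = 0$ for $d > d_{*}$ in $\Ft_{s}$.
The derivative of the result with respect to $Y_{n_{1},D_{1}}, \dots, Y_{n_{s},D_{s}}$ is the sum of the values of $\Delta \phi_{\nub}$ over the box $\prod_{l} [0, D_{l})$.
It is zero by Theorem \ref{leading}.
So the result vanishes modulo the $p$-th powers of the variables.

Now write $\Ft_{s} = \sum_{w} w(Y_{\bullet,0}) \, F_{w}(Y_{\bullet,1}, Y_{\bullet,2}, \dots)$, where $w$ runs over monomials.
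The $F_{w}$ are quasi-symmetric, and $F_{1} = \Ft_{s}$.
Put $\Sigma_{n} := \sum_{d} Y_{n,d}$.
Letting $d_{*}$ tend to infinity and renumbering the variables, we find that
$$\Ft_{s} + \sum_{w \neq 1} w(-\Sigma_{\bullet}) F_{w}$$
vanishes modulo the $p$-th powers of the variables.
On returning to the $y_{n,d}$, a $p$-th power $y_{n,d}^{p} = y_{pn,d}$ lowers the length.
Hence there are finitely many $F'_{n} \in \cP \otimes \cQ$ of length less than $s$ such that $F - \sum_{n} \langle y_{n} \rangle F'_{n}$ has length less than $s$.
Then $F - \sum_{n} (\langle y_{n} \rangle - \zeta_{L}(n)) F'_{n}$ also has length less than $s$ and lies in the kernel.
By induction, $F \in \mathfrak{J}$.
\end{proof}

\begin{rema}
The assumption on $G$ enters only through $r_{0} \geq 2$ in Step 3.
For $r_{0} = 1$, keeping the degrees $D_{l}$ close together forces the $N_{j}$ to be close together, and there Theorem \ref{criterion} gives no information.
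This agrees with the many further relations among Thakur's values.
We have treated one field $L$ at a time, and we have not studied the relations among the periods $\zeta_{L}(n)$ which appear in Corollary \ref{over-kb}.
The latter question falls within the theory of \cite{Papa}.
\end{rema}

\end{document}
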